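\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{trace}

\title{\textbf{Positive semidefinite rank and the components\\ of its algebraic boundary}}
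\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $p\times q$ matrices of rank at most $r$ and positive semidefinite rank at most $k$. Kubjas, Robeva and Robinson described the boundary of this set for $(r,k)=(3,2)$, where it has $\binom p3\binom q3+pq$ irreducible components. We treat all $k\ge2$ and all $3\le r\le N=\binom{k+1}2$. Every component of the algebraic boundary is a hypersurface that involves at most $\lfloor (N+r)^2/4\rfloor-k^2+1$ rows and columns in total. This bound is attained, and for large $p$ and $q$ the number of components is a polynomial of exactly this degree. For $r=N$ we find all components that attain the bound.
\end{abstract}

\section{Introduction}

A matrix has rank at most $r$ when its entries are the inner products of two lists of vectors in $\R^r$. Requiring these vectors to lie in a cone gives other notions of rank. We consider the cone $\sS^k_+$ of positive semidefinite (psd) matrices in the space $\sS^k$ of real symmetric $k\times k$ matrices, with inner product $\ip AB=\tr(AB)$.

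\begin{definition}
The \emph{psd rank} of $M\in\R^{p\times q}_{\ge0}$ is the least $k$ such that $M_{ij}=\ip{A_i}{B_j}$ for some $A_1,\dots,A_p,B_1,\dots,B_q\in\sS^k_+$.
\end{definition}

This invariant governs the size of semidefinite representations of polytopes \cite{GPT}; see \cite{FGPRT} for a survey. Let $\sV_r$ be the variety of real $p\times q$ matrices of rank at most $r$. Its nonnegative matrices of psd rank at most $k$ form a closed semialgebraic set $\sM_{r,k}$ \cite{FGPRT,KRR}.

\begin{definition}
The \emph{topological boundary} $\partial\sM_{r,k}$ is taken relative to $\sV_r$. Its Zariski closure is the \emph{algebraic boundary} $\overline{\partial\sM_{r,k}}$.
\end{definition}

Kubjas, Robeva and Robinson \cite[Theorem 3.6]{KRR} described both boundaries of $\sM_{3,2}$. A positive matrix of rank three in this set corresponds to two nested polygons. It lies on the boundary exactly when each ellipse between the polygons touches at least three inner vertices and three outer edges. The algebraic boundary consists of the $pq$ components $M_{ij}=0$ and one component for each choice of three rows and three columns. Later work on $\sM_{3,2}$ characterized unique factorizations \cite{DHKM} and gave a semialgebraic description \cite{KMO}. For larger $k$, the paper \cite{KRR} poses a conjecture on the ranks of the factors of a boundary matrix, and Shitov \cite{Shi} showed that any fixed psd rank can be recognized in polynomial time. Our subject is the irreducible components of the boundary, for which we know of no earlier count when $k\ge3$.

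Throughout the paper,
\[
k\ge2,\qquad N=\binom{k+1}2,\qquad 3\le r\le N,\qquad p,q\ge r,\qquad
d=\Big\lfloor\frac{(N+r)^2}4\Big\rfloor-k^2 .
\]
This covers all nontrivial pairs $(r,k)$. For $r\le2$ the set $\sM_{r,k}$ contains all nonnegative matrices of $\sV_r$, and for $r>N$ it equals $\sM_{N,k}$ \cite{FGPRT}.

In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}. It shows first that the criterion with three vertices and three facets holds for all $(r,k)$, with spectrahedral shadows in place of ellipses. Next, every component of $\overline{\partial\sM_{r,k}}$ is a hypersurface in $\sV_r$ that involves at most $d+1$ rows and columns in total, and this bound is attained whenever $p,q\ge d+1$. Finally, \emph{for large $p$ and $q$ the number of components is a polynomial in $p$ and $q$ of degree exactly $d+1$}. Some values are as follows.
\[
\begin{array}{c|ccccccc}
(r,k)&(3,2)&(3,3)&(4,3)&(5,3)&(6,3)&(3,4)&(10,4)\\\hline
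d+1&6&12&17&22&28&27&85
\end{array}
\]

The upper bound is a parameter count. For sharpness one must show that all $d$ parameters really move the shadow. We do this in Section~\ref{sec:generic}, using Bott's theorem.

In Section~\ref{sec:max} we take $r=N$. We prove that a choice of $d+1$ rows and columns carries a component if and only if it includes at least $k+1$ rows and at least $k+1$ columns, and that this component is unique. Hence the number of components is
\[
\sum_{n=k+1}^{d-k}\binom pn\binom q{d+1-n}+O\big((p+q)^d\big),\qquad d=N^2-k^2 .
\]
For $k=2$ the sum is the term $\binom p3\binom q3$ of \cite{KRR}.

For $k\ge3$ we do not obtain the complete list of components or the degrees of their equations. We also do not give an explicit size from which the count is exactly polynomial.

\section{Preliminaries}

We use standard facts on semialgebraic sets and their dimension \cite{BCR}. A statement about a \emph{general} point of such a set holds outside a semialgebraic subset of smaller dimension.

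\subsection{Geometric description}

We work with cones in $\R^r$ rather than with their cross-sections in $\R^{r-1}$. A \emph{configuration} is a tuple $z=(a_1,\dots,a_p;b_1,\dots,b_q)$ of vectors in $\R^r$. It defines the matrix $M_{ij}=\ip{a_i}{b_j}$ and the cones
\[
P=\cone(a_1,\dots,a_p),\qquad Q=\{x:\ip x{b_j}\ge0\text{ for all }j\}.
\]
A closed convex cone $C$ with dual $C^*$ is \emph{nested} if $P\subseteq C\subseteq Q$, that is, if all $a_i\in C$ and all $b_j\in C^*$. It \emph{touches} $a_i$ if $a_i\in\partial C$. It touches $b_j$, or the facet of $Q$ defined by $b_j$, if $b_j\in\partial C^*$.

Let $l,m\ge0$ with $l+m=N-r$. Write $\R^N=\R^m\oplus\R^r\oplus\R^l$, and let $\pi$ be the projection onto $\R^r$. A linear isomorphism $h:\R^N\to\sS^k$ determines a flag
\[
K=h(\R^m)\ \subset\ L=h(\R^m\oplus\R^r).
\]
The maps $\pi_h=\pi h^{-1}:L\to\R^r$ and $\pi_h'=\pi h^T:K^\perp\to\R^r$ are onto, have kernels $K$ and $L^\perp$, and satisfy
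\begin{equation}\label{eq:pair}
\ip AU=\ip{\pi_hA}{\pi'_hU}\qquad(A\in L,\ U\in K^\perp).
\end{equation}

\begin{definition}
We call $h$, together with its pair $(l,m)$, a \emph{lift} if both $L$ and $K^\perp$ contain positive definite matrices. A \emph{shadow} is a cone $C_h=\pi_h(L\cap\sS^k_+)$, where $h$ is a lift.
\end{definition}

For a lift, every functional on $L$ that is nonnegative on $L\cap\sS_+^k$ is represented by a psd matrix. Hence $C_h^*=\pi'_h(K^\perp\cap\sS^k_+)$, and by symmetry $C_h$ is the dual of this cone. Both cones are therefore closed, pointed and full-dimensional. Passing from $h$ to $h^{-T}$ exchanges their roles.

The next lemma is the form of \cite[Proposition 3.6]{GRT} that we need. It holds for all $1\le r\le N$.

\begin{lemma}\label{lem:nest}
Suppose that the matrix $M$ of a configuration has rank $r$. Then $M\in\sM_{r,k}$ if and only if there is a nested shadow.
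\end{lemma}

\begin{proof}
A nested shadow gives a psd factorization by \eqref{eq:pair}. Conversely, take a psd factorization of minimal size. Then $\sum A_i$ and $\sum B_j$ are positive definite, since otherwise we could compress all factors to the range of one of these sums. If the size is less than $k$, replace $A_i$ by $A_i\oplus\tr(A_i)I$ and $B_j$ by $B_j\oplus0$.

Let $L$ be the span of the $A_i$, and let $K\subset L$ consist of the matrices orthogonal to all $B_j$. Then $L$ contains a positive definite matrix. So does $K^\perp$, because $K\cap\sS^k_+=\{0\}$. The assignment $A_i\mapsto a_i$ defines a linear surjection $L\to\R^r$ with kernel $K$, which equals $\pi_h$ for a suitable $h$. The shadow $C_h$ is nested.
\end{proof}

\subsection{The geometry of $\sM_{r,k}$}

Let $\sV_r^\circ\subset\sV_r$ be the manifold of matrices of rank exactly $r$.

\begin{lemma}\label{lem:pure}
Every neighborhood of a point of $\partial\sM_{r,k}$ meets $\partial\sM_{r,k}\cap\sV_r^\circ$ in a set of codimension one in $\sV_r$.
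\end{lemma}

\begin{proof}
We first show that interior points of rank $r$ are dense in $\sM_{r,k}$. Let $M\in\sM_{r,k}$ have rank $r'$, where we may assume $r'\ge1$. Apply Lemma~\ref{lem:nest} with $r'$, and add small positive definite elements of $L$ and $K^\perp$ to the factors. This gives a nearby matrix of rank $r'$ with positive definite factors, whose vectors lie in $\inte C_h$ and $\inte C_h^*$. If $r'=r$, it is an interior point. If $r'<r$, replace the factors one at a time by nearby general ones. The rank changes by at most one in each step and ends at $\min(p,q,N)\ge r$. So it equals $r$ at some step, and the first case applies.

Suppose that $(p,q)\ne(r,r)$, say $q>r$. Consider the manifold of pairs $(M,H)$, where $H\subseteq\R^p$ is an $r$-dimensional subspace containing the columns of $M$. Its projection to $\sV_r$ is proper, has connected fibers, and is an isomorphism over $\sV_r^\circ$. The remaining pairs have codimension $q-r+1\ge2$. Hence every point of $\sV_r$ has arbitrarily small neighborhoods that meet $\sV_r^\circ$ in a connected manifold. Around a boundary point, this manifold meets both the interior and the complement of $\sM_{r,k}$. It is thus disconnected by $\partial\sM_{r,k}$, which must have codimension one there.

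If $p=q=r$, the same argument applies in the manifold $\sV_r=\R^{r\times r}$. It remains to show that $\partial\sM_{r,k}$ contains no open piece of $\{\det=0\}$. Such a piece would contain a matrix $M$ of rank $r-1$ with positive definite factors. If both lists of factors are linearly dependent, add to a redundant $A_i$ a small nonzero matrix orthogonal to all $B_j$. This preserves $M$ and makes the $A_i$ independent. Once one list is independent, moving the other produces all matrices near $M$. So $M$ is interior, a contradiction.
\end{proof}

Let $X$ be the set of configurations in which both lists span $\R^r$. The map $X\to\sV_r^\circ$ is a Zariski locally trivial bundle with irreducible fiber $\mathrm{GL}_r$, which acts by $(ga_i;g^{-T}b_j)$. Let $\sF\subset X$ be the preimage of $\sM_{r,k}$, and let $\partial\sF$ be its boundary in $X$.

\begin{definition}
A \emph{boundary polynomial} is an irreducible real polynomial $f(z)$, up to scaling, such that $\{f=0\}\cap\partial\sF$ has codimension one in $X$. Its \emph{support} $(I,J)$ consists of the indices of the vectors $a_i$ and $b_j$ on which it depends. Its \emph{type} is $(|I|,|J|)$.
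\end{definition}

By Lemma~\ref{lem:pure}, all irreducible components of $\overline{\partial\sM_{r,k}}$ have codimension one, and they correspond bijectively to boundary polynomials. A component \emph{involves} the rows and columns in the support of its polynomial. The set $\sF$ is the closure in $X$ of its interior. So near a general point of $\{f=0\}\cap\partial\sF$ we have $\nabla f\neq0$ and, after a choice of sign,
\begin{equation}\label{eq:local}
\sF=\{f\ge0\}.
\end{equation}

\subsection{Comparison with nonnegative rank}

The components of the boundary for nonnegative rank three were determined in \cite{KRS}. Krone and Kubjas \cite{KK} characterized infinitesimally rigid nonnegative factorizations by a positive spanning condition. They also made locally rigid factorizations globally rigid by adding positive rows and columns. Proposition~\ref{prop:realize} adapts these two ideas to shadows. Infinitesimal motions of psd factorizations with $r=N$ were introduced in \cite{DHKM}. For $r<N$ the flag $K\subset L$ can move as well, and this is the main additional difficulty.

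\section{Matrices of rank $r$ and psd rank $k$}\label{sec:main}

\subsection{Stresses}

A \emph{stress} of a nested shadow $C$ consists of vectors $u_i\in C^*\cap a_i^\perp$ and $v_j\in C\cap b_j^\perp$, not all zero, such that
\begin{equation}\label{eq:stress}
\sum_i a_iu_i^T=\sum_j v_jb_j^T .
\end{equation}
This is an optimality condition of the kind that appears in John's ellipsoid theorem. If $u_i\ne0$ then $C$ touches $a_i$, and if $v_j\ne0$ then $C$ touches $b_j$.

\begin{lemma}\label{lem:stress}
\begin{enumerate}
\item[(i)] If there is no stress, then some $g\in\mathrm{GL}_r$ satisfies $ga_i\in\inte C$ and $g^{-T}b_j\in\inte C^*$ for all $i,j$.
\item[(ii)] If all $M_{ij}>0$, then every stress has at least three nonzero $u_i$ and three nonzero $v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the affine space of tuples $(a_i+\eta a_i;\,b_j-\eta^Tb_j)$ with $\eta\in\R^{r\times r}$. Suppose that it misses $(\inte C)^p\times(\inte C^*)^q$. Separation gives $u_i\in C^*$ and $v_j\in C$, not all zero, with
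\[
\sum_i\ip{a_i+\eta a_i}{u_i}+\sum_j\ip{v_j}{b_j-\eta^Tb_j}\le0\quad\text{for all }\eta.
\]
These vectors form a stress. So the two sets meet at some $\eta$, and $g=\exp(\theta\eta)$ works for small $\theta>0$.

(ii) Suppose that $u_i=0$ for $i\ge3$. Applying \eqref{eq:stress} to $a_1$ and $a_2$ gives
\[
\ip{a_1}{u_2}\,a_2=\sum_jM_{1j}v_j,\qquad \ip{a_2}{u_1}\,a_1=\sum_jM_{2j}v_j .
\]
Pairing the first equation with $u_2$ shows that all $\ip{v_j}{u_2}=0$. Pairing the second with $u_2$ then gives $\ip{a_2}{u_1}\ip{a_1}{u_2}=0$. So one of the two sums vanishes, and all $v_j=0$ because $C$ is pointed. Multiplying \eqref{eq:stress} by $b_1^T$ now gives $\sum_iM_{i1}u_i=0$. Thus all $u_i=0$, a contradiction. The claim about the $v_j$ is symmetric.
\end{proof}

\subsection{Moving a shadow}

A \emph{contact pair} of a lift $h$ is a pair of nonzero psd matrices $(A,U)\in L\times K^\perp$ with $AU=0$. It is \emph{inner} if $\pi_hA$ determines it among contact pairs, up to scaling $U$. It is \emph{outer} if $\pi'_hU$ determines it up to scaling $A$. The tensor $A\otimes U$ of a contact pair lies in
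\[
\sT_h=\ker\big(L\otimes K^\perp\to\R^{k\times k},\ \ A\otimes U\mapsto AU\big).
\]
We write a tangent vector at $h$ as $\dot h=\xi h$ with $\xi\in\mathrm{End}(\sS^k)$, and we pair it with $A\otimes U$ by $\ip{\xi A}U$.

\begin{lemma}\label{lem:T}
For general $h$ we have $\dim\sT_h=(r+l)(r+m)-k^2\le d$, with equality when $|l-m|\le1$. If a function of $h$ depends only on $C_h$ and is differentiable at $h$, then its derivative vanishes on the annihilator of $\sT_h$.
\end{lemma}

\begin{proof}
Since $(r+l)+(r+m)=N+r$, the first claim follows once we find one flag for which the multiplication map is onto. Choose the flag so that $L\cap K^\perp$ contains $I$ and a diagonal matrix $\Delta$ with distinct diagonal entries. The image then contains $L+K^\perp=\sS^k$. Modulo $\sS^k$ it also contains the commutators $[\Delta,\sS^k]$, which are all the skew-symmetric matrices.

An element of the annihilator is a sum $\xi_1+\xi_2$, where $\xi_1L\subseteq K$ and $\xi_2A=\eta A+A\eta^T$ for some $\eta\in\R^{k\times k}$. The map $\exp(\theta\xi_1)$ preserves the flag and is the identity on $L/K$. The map $\exp(\theta\xi_2)$ preserves $\sS^k_+$. So composing $h$ with either map leaves $C_h$ unchanged.
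\end{proof}

Given a lift, choose $e,e'\in\R^r$ that are images of positive definite matrices under $\pi_h$ and $\pi'_h$, respectively. They keep this property for all nearby $h$. For these $h$ define the semialgebraic functions
\[
\tau(h,a)=\max\{\theta:a-\theta e\in C_h\}=\min\{\ip au:u\in C_h^*,\ \ip eu=1\}
\]
and $\tau'(h,b)=\max\{\theta:b-\theta e'\in C_h^*\}$.

\begin{lemma}\label{lem:tau}
The functions $\tau$ and $\tau'$ are continuous. Let $(A,U)$ be an inner pair and $(V,B)$ an outer pair of $h$. Let $(a,u)$ and $(v,b)$ be their images, scaled so that $\ip eu=\ip v{e'}=1$. Then $\tau$ and $\tau'$ are strictly differentiable at $(h,a)$ and $(h,b)$, with
\[
\dot\tau=\ip{\dot a}u+\ip{\xi A}U,\qquad \dot\tau'=\ip v{\dot b}-\ip{\xi V}B .
\]
In particular, their derivatives at nearby points, where they exist, are close to these.
\end{lemma}

\begin{proof}
For two points $(h_\nu,a_\nu)$, $\nu=1,2$, put $\tau_\nu=\tau(h_\nu,a_\nu)$. Choose a psd preimage $A_\nu$ of $a_\nu-\tau_\nu e$ and a psd preimage $U_\nu$ of a minimizer $u_\nu$. Pairing with the positive definite preimages of $e$ and $e'$ shows that $U_\nu$, $\tau_\nu$ and $A_\nu$ are locally bounded. By \eqref{eq:pair} we have $\ip{h_1h_2^{-1}A_2}{U_1}=\ip{a_2}{u_1}-\tau_2$. So $\ip{A_2}{U_1}\ge0$ gives
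\[
\tau_2-\tau_1\le\ip{a_2-a_1}{u_1}+\ip{(h_2-h_1)h_2^{-1}A_2}{U_1}.
\]
Exchanging the indices gives a matching lower bound, and continuity follows. As both points tend to $(h,a)$, the pairs $(A_\nu,U_\nu)$ tend to $(A,U)$, because this pair is inner. The two bounds then give strict differentiability. For $\tau'$, replace $h$ by $h^{-T}$ and $\xi$ by $-\xi^T$.
\end{proof}

For a tuple $z$ of $n_1$ vectors $a_i$ and $n_2$ vectors $b_j$, put
\[
\Pi(h,z)=\big(a_i-\tau(h,a_i)e;\ b_j-\tau'(h,b_j)e'\big).
\]
Let $\epsilon_1,\dots,\epsilon_{n_1+n_2}$ be the directions that move a single $a_i$ by $e$ or a single $b_j$ by $e'$. Let $\sZ_{n_1,n_2}$ be the union of the sets $(\partial C)^{n_1}\times(\partial C^*)^{n_2}$ over all shadows $C$, for all pairs $(l,m)$. This set is semialgebraic.

\begin{lemma}\label{lem:count}
The set $\sZ_{n_1,n_2}$ has codimension at least $n_1+n_2-d$ in $(\R^r)^{n_1+n_2}$.
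\end{lemma}

\begin{proof}
It is covered by the images of countably many maps $\Pi$, each defined for $h$ in an open ball. On a dense open semialgebraic set, $\Pi$ is analytic and $\dim\sT_h\le d$. There its derivative kills the annihilator of $\sT_h$ and all $\epsilon_\nu$, so it has rank at most $d+(n_1+n_2)(r-1)$. This bounds the dimension of the image of the dense set. By continuity, the closure of that image contains the whole image of $\Pi$.
\end{proof}

\subsection{The topological and algebraic boundaries}

\begin{definition}
Let $n_1+n_2=d+1$. A \emph{circuit of type $(n_1,n_2)$} consists of a lift $h$ with $\dim\sT_h=d$, inner pairs $(A_i,U_i)$ for $i\le n_1$, and outer pairs $(V_j,B_j)$ for $j\le n_2$, whose tensors span $\sT_h$ and satisfy
\[
\sum_i\lambda_i\,A_i\otimes U_i=\sum_j\mu_j\,V_j\otimes B_j\qquad\text{with all }\lambda_i,\mu_j>0.
\]
\end{definition}

Pairing with $I\otimes I$ shows that $n_1,n_2\ge1$.

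\begin{proposition}\label{prop:realize}
If there is a circuit of type $(n_1,n_2)$, then for $p=q=d+1$ there is a boundary polynomial of type $(n_1,n_2)$.
\end{proposition}

\begin{proof}
Scale the pairs as in Lemma~\ref{lem:tau}, and let $z_0=(\pi_hA_i;\pi'_hB_j)$. By that lemma, the image of the derivative of $\Pi$ at $(h,z_0)$ contains $\prod u_i^\perp\times\prod v_j^\perp$. Modulo this subspace, it consists of the vectors $(-\ip{\xi A_i}{U_i};\ip{\xi V_j}{B_j})$. The tensors satisfy only one linear relation, so the image is the hyperplane
\[
H=\Big\{\dot z:\ \sum_i\lambda_i\ip{\dot a_i}{u_i}+\sum_j\mu_j\ip{v_j}{\dot b_j}=0\Big\}.
\]
All directions $\epsilon_\nu$ lie strictly on one side of $H$.

By Lemma~\ref{lem:count}, some nonzero squarefree polynomial $F$ vanishes on $\sZ_{n_1,n_2}$. At analytic points near $(h,z_0)$ the rank of $\Pi$ is at least $\dim H$. It is no larger, because $F\circ\Pi=0$. So $\Pi$ maps some small open set submersively onto a piece $\Sigma$ of hypersurface whose tangent spaces are close to $H$. The singular points of $F$ have codimension at least two. We can therefore choose $z_1\in\Sigma$ with $\nabla F(z_1)\ne0$, and we let $h_1$ be the lift in one of its preimages in that open set. After a change of sign, $F$ has positive derivative in every direction $\epsilon_\nu$ on a ball around $z_1$. Fix $\delta>0$ small compared with the radius of this ball.

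Write $z_1=(a_i;b_j)$. Since $a_i-\delta e\notin C_{h_1}$ and $b_j-\delta e'\notin C^*_{h_1}$, there are $\tilde b_i\in\inte C_{h_1}^*$ and $\tilde a_j\in\inte C_{h_1}$ with
\begin{equation}\label{eq:guard}
\ip{a_i-\delta e}{\tilde b_i}<0,\qquad\ip{\tilde a_j}{b_j-\delta e'}<0 .
\end{equation}
Adjoining these vectors to $z_1$ gives a configuration with $p=q=d+1$. Let $\hat z\in X$ be close to it, and let $z$ be the part of $\hat z$ that corresponds to $z_1$.

Suppose that $\hat z\in\sF$, and let $C$ be any nested shadow. The inequalities \eqref{eq:guard} still hold for $\hat z$. So each segment $[a_i-\delta e,a_i]$ meets $\partial C$, and each segment $[b_j-\delta e',b_j]$ meets $\partial C^*$. Thus $z-\sum\theta_\nu\epsilon_\nu\in\sZ_{n_1,n_2}$ for some $\theta_\nu\in[0,\delta]$, and therefore $F(z)\ge0$.

Conversely, if $z\in\Sigma$, then $z$ has a preimage under $\Pi$ whose lift is close to $h_1$. The shadow of this lift is nested for $\hat z$, so $\hat z\in\sF$. As $F$ takes negative values arbitrarily near $z$, we get $\hat z\in\partial\sF$.

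Such $\hat z\in X$ do exist. Indeed, the hypersurface $\{z\in\Sigma\}$ projects openly onto each of the two lists of vectors, and $d\ge rN-k^2\ge r$. Hence the irreducible factor of $F$ that vanishes at $z_1$ is a boundary polynomial. It has nonzero derivative in each direction $\epsilon_\nu$, so its type is $(n_1,n_2)$.
\end{proof}

We can now prove the main result. The existence of a circuit, which is Theorem~\ref{thm:circuit}, is proved in the next section.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $3\le r\le N$ and $p,q\ge r$, and put $d=\lfloor(N+r)^2/4\rfloor-k^2$.
\begin{enumerate}
\item[a.] A matrix $M\in\sM_{r,k}$ of rank $r$ lies on $\partial\sM_{r,k}$ if and only if it has a zero entry, or every nested shadow touches at least three extreme rays of $P$ and at least three facets of $Q$.
\item[b.] Every irreducible component of $\overline{\partial\sM_{r,k}}$ has codimension one in $\sV_r$. There are $pq$ components $M_{ij}=0$. The support $(I,J)$ of any other component satisfies
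\[
|I|\ge3,\qquad|J|\ge3,\qquad|I|+|J|\le d+1 .
\]
At a general boundary point of a component, every nested shadow touches all vectors in its support. If $p,q\ge d+1$, then some component has $|I|+|J|=d+1$.
\item[c.] There are integers $c_{n_1,n_2}\ge0$, depending only on $r$ and $k$, such that the number of irreducible components of $\overline{\partial\sM_{r,k}}$ is at most
\[
\sum_{n_1+n_2\le d+1}c_{n_1,n_2}\binom p{n_1}\binom q{n_2},
\]
with equality for all sufficiently large $p$ and $q$. This polynomial has total degree exactly $d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ A zero entry can be made negative by a small change within $\sV_r$. So assume that $M$ is positive.

\underline{Only if:} Let $M$ be on the boundary and let $C$ be nested. Keep one generator for each extreme ray of $P$ and one for each facet of $Q$. This smaller configuration has a stress. Otherwise Lemma~\ref{lem:stress}(i) would move all the original vectors into $\inte C$ and $\inte C^*$, and $M$ would be interior. Now apply Lemma~\ref{lem:stress}(ii).

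\underline{If:} Let $M$ be interior, and put $\bar a=\sum a_i$. For small $\theta>0$, the configuration $(a_i-\theta\bar a;b_j)$ has a nested shadow $C$. The vectors $a_i-\theta\bar a$ span $\R^r$, so their sum $(1-p\theta)\bar a$ lies in $\inte C$. Hence all $a_i\in\inte C$, and $C$ touches no ray of $P$.

$(b)$ The codimension is given by Lemma~\ref{lem:pure}. Take a shadow $C$, nonzero orthogonal vectors $a_i\in C$ and $b_j\in C^*$, and general interior vectors for all other indices. Every nearby orthogonal pair is the image of $(a_i,b_j)$ under an element of $\mathrm{GL}_r$ close to the identity. So all nearby configurations with $M_{ij}=0$ lie in $\sF$, and $\ip{a_i}{b_j}$ is a boundary polynomial.

Let $f$ be any boundary polynomial, with support $(I,J)$. Let $z$ be a general point of $\{f=0\}\cap\partial\sF$, with the sign of $f$ chosen as in \eqref{eq:local}, and let $C$ be a nested shadow. Put
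\begin{equation}\label{eq:grad}
u_i=\nabla_{a_i}f(z),\qquad v_j=\nabla_{b_j}f(z).
\end{equation}
A nonzero partial derivative of $f$ is not divisible by $f$. So $u_i\ne0$ exactly for $i\in I$, and $v_j\ne0$ exactly for $j\in J$. We stay in $\sF$ when we rescale $a_i$ or add a small element of $C$ to it. Thus $u_i\in C^*\cap a_i^\perp$, and likewise $v_j\in C\cap b_j^\perp$. The $\mathrm{GL}_r$-invariance of $\sF$ gives \eqref{eq:stress}. Hence \eqref{eq:grad} is a stress, and $C$ touches all vectors in the support.

If $f$ is not an entry of $M$, then $M$ is positive at $z$, and Lemma~\ref{lem:stress}(ii) gives $|I|,|J|\ge3$. By Lemma~\ref{lem:count}, the configurations in which some shadow touches $d+2$ vectors have codimension at least two. So $C$ touches at most $d+1$ vectors of $z$, and $|I|+|J|\le d+1$.

A boundary polynomial remains one when $p$ or $q$ grows. Indeed, adjoining a vector in the interior of $\cone(a_i)$ or $\cone(b_j)$ does not affect membership in $\sF$ locally. The last claim of (b) now follows from Theorem~\ref{thm:circuit} and Proposition~\ref{prop:realize}.

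$(c)$ We show that, up to relabeling the vectors, only finitely many boundary polynomials occur for all $p$ and $q$ together. For $n_1+n_2\le d+1$, consider the semialgebraic set of pairs $(h,z')$, where $h$ is a lift and $z'\in C_h^{n_1}\times(C_h^*)^{n_2}$. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, its projection to $z'$ is a trivial fibration over each piece of a finite semialgebraic partition. So there is a nonzero polynomial $G_{n_1,n_2}$ such that this projection is an open map over $\{G_{n_1,n_2}\ne0\}$.

Take $f$, $z$ and $C=C_h$ as in (b). Let $z'$ consist of the at most $d+1$ vectors touched by $C$, and let $(n_1,n_2)$ be its size. Suppose that $G_{n_1,n_2}(z')\ne0$. Then every small change of $z'$ is accommodated by a small change of $h$. The other vectors stay interior, by the continuity of $\tau$ and $\tau'$. So $z$ is interior to $\sF$, which is false. Hence $f$ divides one of the polynomials $G_{n_1,n_2}$, after relabeling.

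Let $c_{n_1,n_2}$ be the number of polynomials with support $(\{1,\dots,n_1\},\{1,\dots,n_2\})$ that are boundary polynomials for some $p$ and $q$. We have shown that this number is finite. The set of boundary polynomials is invariant under permuting rows and permuting columns, and it grows with $p$ and $q$. This gives the upper bound, with equality once all these polynomials have appeared. By (b), the degree is exactly $d+1$.
\end{proof}

\section{Generic spectrahedral shadows}\label{sec:generic}

Sinn and Sturmfels \cite{SS} described the boundary of a single generic shadow. We need to know how this boundary moves with the lift. Throughout this section,
\[
l=\lceil(N-r)/2\rceil,\qquad m=\lfloor(N-r)/2\rfloor .
\]

\begin{theorem}\label{thm:circuit}
For all $k\ge2$ and $3\le r\le N$ there is a circuit.
\end{theorem}

We will find an irreducible family of contact pairs whose tensors span $\sT_h$, and whose members are limits of inner pairs as well as of outer pairs.

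\subsection{Pairs of prescribed ranks}

In this subsection we work over $\C$, and $\perp$ refers to the bilinear forms $x^Ty$ and $\tr(AU)$. For $R\subseteq\C^k$, let $S^2R$ be the space of symmetric matrices with columns in $R$. For $s,t\ge1$ with $w=k-s-t\ge0$, put
\[
Z=\{(R,R',[A],[U]):\ \dim R=s,\ \dim R'=t,\ R\perp R',\ [A]\in\mathbb P(S^2R),\ [U]\in\mathbb P(S^2R')\}.
\]
For $w=0$, this is the resolution of the conormal variety used in \cite{BR}. In general $Z$ is a fiber product of two projective bundles over a flag variety. It is smooth, projective and irreducible, and
\[
\dim Z=\tbinom{s+1}2+\tbinom{t+1}2-2+st+w(s+t)=N-2-\tbinom{w+1}2 .
\]
Let $N_s=\binom{s+1}2+s(k-s)$ be the dimension of the cone of symmetric matrices of rank at most $s$.

\begin{lemma}\label{lem:st}
One can choose $s$ and $t$ so that
\begin{enumerate}
\item[(i)] $\binom{s+1}2\le l+1$ and $\binom{t+1}2\le m+1$;
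\item[(ii)] $l+m<\dim Z$;
\item[(iii)] $l\le N_s-2$ and $m\le N_t-2$, and each inequality is strict if its left side is at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_0,t_0$ be the largest integers satisfying (i). Then $1\le t_0\le s_0\le t_0+1$.

If $s_0+t_0<k$, take $(s,t)=(s_0,t_0)$. Maximality gives $l\le\binom{s+1}2+s-1$ and $m\le\binom{t+1}2+t-1$. Since $w\ge1$, this implies (ii). Since $k-s\ge2$, it also gives $N_s-l\ge s+1$, and $l\ge2$ forces $s\ge2$. The same holds for $m$ and $t$, so (iii) follows.

Otherwise take $s=\lceil k/2\rceil\le s_0$ and $t=\lfloor k/2\rfloor\le t_0$. Then $\dim Z=N-2>N-r$, which is (ii). If $k=2$, then $l=m=0$. If $k=3$, then $s_0\ge2$ forces $(l,m)=(2,1)$, while $(N_s,N_t)=(5,3)$. If $k\ge4$, then $N\ge2\binom{s+1}2+3$. Hence $N_s,N_t\ge\lceil(N+3)/2\rceil\ge l+3\ge m+3$. So (iii) holds in each case.
\end{proof}

Fix such $s$ and $t$. Let $\sO(i,j)$ be the line bundle on $Z$ pulled back by the map to $([A],[U])$. We use two classical theorems.

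\begin{itemize}
\item \emph{Vanishing} \cite[\S5]{EV}. If a globally generated line bundle $\mathcal L$ on a smooth complex projective variety defines a map with image of dimension $\kappa$, then $H^n(\mathcal L^{-1})=0$ for $n<\kappa$.
\item \emph{Bott's theorem} \cite[\S4.1]{Wey}. Let $\mathcal R$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $\mathrm{Gr}(s,\C^k)$, and let $\mathbb S_\lambda$ denote a Schur functor. If the sequence $(\mu,\lambda)+(k-1,\dots,1,0)$ has a repeated entry, then $\mathbb S_\mu\mathcal Q\otimes\mathbb S_\lambda\mathcal R$ has no cohomology. Otherwise it has cohomology in only one degree, namely the number of pairs of entries that are in increasing order. If this number is zero, the space of sections is $\mathbb S_{(\mu,\lambda)}\C^k$.
\end{itemize}

\begin{lemma}\label{lem:van}
The sections of $\sO(1,0)$ and $\sO(0,1)$ are the linear forms in $A$ and in $U$, and $H^1(\sO_Z)=0$. For $i,j\ge1$,
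\begin{align*}
H^n(\sO(-i,-j))&=0\quad\text{for }n<\dim Z,\\
H^n(\sO(-i,0))&=0\quad\text{for }n\le N_s-2,\\
H^n(\sO(-i,1))&=0\quad\text{for }n\le N_s-4 .
\end{align*}
The same holds with the two arguments exchanged and $t$ in place of $s$.
\end{lemma}

\begin{proof}
The variety $Z$ is rational, so $H^1(\sO_Z)=0$. The map to $([A],[U])$ is birational onto its image, and the map to $[A]$ has image of dimension $N_s-1$. So the first two displayed claims follow from the vanishing theorem.

Push $\sO(0,1)$ forward to $\mathbb P(S^2\mathcal R)$, first forgetting $[U]$ and then $R'\subseteq R^\perp$. By Bott's theorem on the fibers, the result is the pullback of $S^2\mathcal Q$, and there are no higher direct images. This gives the claim on sections.

Put $\sigma=\binom{s+1}2$. Pushing $\sO(-i,1)$ further down to $\mathrm{Gr}(s,\C^k)$ gives zero if $i<\sigma$. If $i\ge\sigma$, it gives only the bundle
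\[
S^2\mathcal Q\otimes S^{i-\sigma}(S^2\mathcal R)\otimes(\det\mathcal R)^{s+1}
\]
in cohomological degree $\sigma-1$. This is a direct sum of bundles $S^2\mathcal Q\otimes\mathbb S_\lambda\mathcal R$ with $\lambda_s\ge s+1$. The sequence in Bott's theorem starts with the $k-s$ entries
\[
k+1,\ k-2,\ k-3,\ \dots,\ s,
\]
and continues with $s$ distinct entries that are larger than $s$. If there is no repetition, these last $s$ entries are all at least $k-1$. So at most two of them are smaller than $k+1$, and at least $s(k-s)-2$ pairs are in increasing order. Hence $\sO(-i,1)$ has no cohomology in degrees below $\sigma-1+s(k-s)-2=N_s-3$.
\end{proof}

For a flag $K\subset L$ with $\dim K=m$ and $\operatorname{codim}L=l$, let $W\subseteq Z$ be defined by $A\in L$ and $U\in K^\perp$.

\begin{proposition}\label{prop:span}
For all flags in a nonempty Zariski open set, the following hold.
\begin{enumerate}
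\item[(i)] No pair of nonzero matrices in $K\times K^\perp$ or in $L\times L^\perp$ has product zero.
\item[(ii)] The variety $W$ is smooth and irreducible, of codimension $l+m$ in $Z$.
\item[(iii)] Every bilinear form in $(A,U)$ that vanishes on $W$ agrees on $L\times K^\perp$ with $\tr(\eta AU)$ for some matrix $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is the usual generic nondegeneracy of semidefinite programs; compare \cite{AHO}. The pairs $([A],[U])$ with $AU=0$ form a variety of dimension $N-2$. For each pair, the subspaces of a given dimension that contain $A$ and lie in $U^\perp$ form a set that is empty or has codimension $N-1$ in the Grassmannian. So a general subspace admits no such pair.

(ii) The condition $A\in L$ is given by $l$ general sections of $\sO(1,0)$. By Bertini's theorem it defines a smooth subvariety of codimension $l$. By (i), the sections of $\sO(0,1)$ given by elements of $L$ have no common zero on this subvariety. So Bertini's theorem also applies to a general $K\subset L$. Thus $W$ is the transversal zero locus of a section of
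\[
\mathcal E=\sO(1,0)^{\oplus l}\oplus\sO(0,1)^{\oplus m}.
\]
Its ideal sheaf $\mathcal I_W$ has the Koszul resolution $\cdots\to\bigwedge^2\mathcal E^*\to\mathcal E^*\to\mathcal I_W\to0$. Here $\bigwedge^n\mathcal E^*$ is a sum of bundles $\sO(-i,-j)$ with $i+j=n$, $0\le i\le l$ and $0\le j\le m$. By Lemmas~\ref{lem:st} and~\ref{lem:van}, the bundle $\bigwedge^n\mathcal E^*$ has no cohomology in degrees at most $n$, for every $n\ge1$. Hence $H^0(\mathcal I_W)=H^1(\mathcal I_W)=0$, so $H^0(\sO_W)=\C$. Thus $W$ is nonempty and connected. Being smooth, it is irreducible.

(iii) We claim that
\[
H^{i+j-1}(\sO(1-i,1-j))=0\qquad\text{for }0\le i\le l,\ 0\le j\le m,\ i+j\ge2.
\]
For $i=j=1$ this is $H^1(\sO_Z)=0$. The other cases follow from the three displayed claims of Lemma~\ref{lem:van}. For $i,j\ge2$ use $l+m<\dim Z$. For $i\ge2$ and $j=1$ use $l\le N_s-2$. For $i\ge2$ and $j=0$ use $l\le N_s-3$. The remaining cases are symmetric.

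By the claim, $H^0(\mathcal E^*(1,1))\to H^0(\mathcal I_W(1,1))$ is onto. So a bilinear form that vanishes on $W$ is the sum of a form that vanishes on $L\times K^\perp$ and a form $\phi$ that vanishes on $Z$. Every pair $(xx^T,yy^T)$ with $x,y\neq0$ and $x^Ty=0$ comes from a point of $Z$. Hence the biquadratic form $\phi(xx^T,yy^T)$ is divisible by the irreducible polynomial $x^Ty$. It therefore equals $(x^Ty)(y^T\eta x)$ for some $\eta$, and $\phi(A,U)=\tr(\eta AU)$.
\end{proof}

\subsection{Positive semidefinite pairs}

\begin{lemma}\label{lem:real}
There is a nonempty Euclidean open set of real flags with the following properties. Both $L$ and $K^\perp$ contain positive definite matrices. The real locus of $W$ contains a nonempty open set $W^+$ whose points are given by psd matrices $A,U$ of ranks $s,t$ with
\begin{equation}\label{eq:extreme}
L\cap S^2R=\R A,\qquad K^\perp\cap S^2R'=\R U.
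\end{equation}
\end{lemma}

\begin{proof}
The splitting $\R^k=\R^s\oplus\R^w\oplus\R^t$ gives a block decomposition $\sS^k=\bigoplus_{i\le j}\sS_{ij}$. Let $\sS_{ii}^0$ be the traceless part of $\sS_{ii}$. Choose an orthogonal splitting $\sS_{13}=\sS'\oplus\sS''$, and subspaces $L^\perp$ and $K$ of dimensions $l$ and $m$, such that
\[
\sS^0_{11}\subseteq L^\perp\subseteq\sS_{11}^0\oplus\sS_{12}\oplus\sS',\qquad
\sS^0_{33}\subseteq K\subseteq\sS_{33}^0\oplus\sS_{23}\oplus\sS''.
\]
This is possible when $\binom{s+1}2-1\le l\le N_s-1$, $\binom{t+1}2-1\le m\le N_t-1$ and $l+m\le\dim Z$. These inequalities hold by Lemma~\ref{lem:st}. Then $K\subset L$ and $I\in L\cap K^\perp$. The matrices $A=I_s\oplus0\oplus0$ and $U=0\oplus0\oplus I_t$ give a point of $W$ that satisfies \eqref{eq:extreme}.

With traces held fixed, the tangent space of $Z$ at this point consists of the pairs
\[
\dot A\in\sS^0_{11}\oplus\sS_{12}\oplus\sS_{13},\qquad\dot U\in\sS^0_{33}\oplus\sS_{23}\oplus\sS_{13},\qquad\dot A_{13}=-\dot U_{13}.
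\]
Orthogonal projection maps this space onto $L^\perp\times K$. So the equations of $W$ have independent differentials at the point. By the implicit function theorem, every nearby real flag has a nearby real point of $W$. All the other conditions are open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Choose a lift $h$ whose flag satisfies Lemma~\ref{lem:real} and Proposition~\ref{prop:span}. By Lemma~\ref{lem:T} we may also assume that $\dim\sT_h=d$. Put $C=C_h$.

Each point $a\in\partial C$ has only one psd preimage. Indeed, let $U\neq0$ be a psd preimage of a supporting functional at $a$. The difference of two psd preimages of $a$ lies in $K$ and has product zero with $U$, so it vanishes by Proposition~\ref{prop:span}(i). The preimage is locally bounded, hence continuous in $a$. The same holds on $\partial C^*$. So contact pairs correspond homeomorphically to pairs of nonzero orthogonal vectors $(a,u)\in C\times C^*$. A pair is inner exactly when $C$ has a unique supporting hyperplane at $a$.

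Let $(A,U)\in W^+$ have image $(a,u)$, with $\ip eu=1$. By uniqueness of preimages, a decomposition of $u$ in $C^*$ comes from a decomposition of $U$ in $K^\perp\cap\sS^k_+$. So \eqref{eq:extreme} shows that $u$ spans an extreme ray of $C^*$. Hence $u$ is an extreme point of the superdifferential of the concave function $\tau(h,\cdot)$ at $a$. This superdifferential is the convex hull of the compact set of limits of gradients at points tending to $a$ \cite[Theorem 25.6]{Roc}. So $u$ is the limit of the gradients at some points $a_n\to a$. At $a_n-\tau(h,a_n)e$ the cone $C$ has a unique supporting hyperplane, given by that gradient. Therefore $(A,U)$ is a limit of inner pairs. By symmetry it is also a limit of outer pairs.

Since $W$ is smooth and irreducible, $W^+$ is Zariski dense in it. By Proposition~\ref{prop:span}(iii), no nonzero functional on $\sT_h$ vanishes on $W$. So the tensors of $W^+$ do not lie in a finite union of hyperplanes of $\sT_h$. We can therefore choose $d+1$ of them, one at a time, such that any $d$ are independent. They satisfy a unique linear relation, and all its coefficients are nonzero. Replace the pairs with positive coefficient by nearby inner pairs, and the others by nearby outer pairs. The tensors remain in $\sT_h$, they still span it, and the signs in their relation do not change. This is a circuit.
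\end{proof}

\section{Matrices of rank $\binom{k+1}2$}\label{sec:max}

Now let $r=N$, so that $d=N^2-k^2$. Identify $\R^N$ with $\sS^k$. The shadows are the images of $\sS^k_+$ under invertible linear maps, and $\sT=\sT_h$ does not depend on $h$.

For $n_1+n_2=d+1$, let $\mathcal H_{n_1,n_2}$ be the Zariski closure of the set of tuples
\begin{equation}\label{eq:res}
(h^{-1}A_1,\dots,h^{-1}A_{n_1};\ h^TB_1,\dots,h^TB_{n_2}),\qquad h\in\mathrm{GL}_N,\quad\det A_i=\det B_j=0.
\end{equation}
For $k=2$ it expresses that some conic passes through $n_1$ points and is tangent to $n_2$ lines. The singular psd matrices are Zariski dense in the irreducible hypersurface $\{\det=0\}$. So $\mathcal H_{n_1,n_2}$ is irreducible and is the Zariski closure of $\sZ_{n_1,n_2}$. By Lemma~\ref{lem:count} it is a proper subvariety.

The inner pairs are the contact pairs $(A,yy^T)$ with $A$ of rank $k-1$. The outer pairs are the contact pairs $(xx^T,B)$ with $B$ of rank $k-1$. The tensors of either kind generate the same closed convex cone $\mathcal K\subset\sT$, namely the one generated by all $xx^T\otimes yy^T$ with $x^Ty=0$.

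\begin{lemma}\label{lem:frame}
Some sum of $k+1$ inner tensors lies in the interior of $\mathcal K$ in $\sT$. The same holds for outer tensors.
\end{lemma}

\begin{proof}
Take one inner tensor $A\otimes yy^T$ for each $y\in\{\mathbf e_1,\dots,\mathbf e_k,\mathbf 1\}$. Let $\phi$ be a functional that is nonnegative on $\mathcal K$ and vanishes on their sum. We must show that $\phi=0$. View $\phi$ as a biquadratic form $\phi(x,y)$, defined modulo $x^Ty$. It is nonnegative on the hypersurface $x^Ty=0$. For each of the chosen vectors $y$, it vanishes at all $x\perp y$, because $A$ is positive definite on $y^\perp$.

In particular, $\phi(x,\mathbf e_i)=x_i\ell_i(x)$ for some linear forms $\ell_i$. After subtracting $(x^Ty)\sum_i\ell_i(x)y_i$, we may assume that $\phi(x,\mathbf e_i)=0$ for all $x$. If $x_i=0$, then $(x,\mathbf e_i)$ is a minimum of $\phi$ on the hypersurface. The gradient of $\phi$ there is a multiple of $(\mathbf e_i,x)$. Its $x$-part vanishes, so the whole gradient vanishes. Thus the coefficient of $y_iy_j$ in $\phi$ is divisible by $x_i$, and likewise by $x_j$. We obtain
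\[
\phi=\sum_{i<j}\gamma_{ij}\,x_ix_jy_iy_j .
\]
Evaluating at $x=\mathbf e_i-\mathbf e_j$ and $y=\mathbf 1$ gives $\gamma_{ij}=0$. The outer case is symmetric.
\end{proof}

\begin{theorem}\label{thm:max}
Let $r=N$ and $n_1+n_2=N^2-k^2+1$. Then $c_{n_1,n_2}=1$ if $n_1,n_2\ge k+1$, and $c_{n_1,n_2}=0$ otherwise. In the first case the boundary polynomial is the equation of $\mathcal H_{n_1,n_2}$, and it occurs for all $p,q\ge d+1$. Consequently, for $p,q\ge d+1$ the number of irreducible components of $\overline{\partial\sM_{N,k}}$ is
\[
\sum_{n=k+1}^{d-k}\binom pn\binom q{d+1-n}+O\big((p+q)^d\big),
\]
where the implied constant depends only on $k$.
\end{theorem}

\begin{proof}
Let $f$ be a boundary polynomial of type $(n_1,n_2)$. By Theorem~\ref{thm:main}(b), the hypersurface $\{f=0\}$ is contained in the irreducible proper subvariety $\mathcal H_{n_1,n_2}$. So they are equal, and $c_{n_1,n_2}\le1$.

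\underline{Necessity:} Suppose that $f$ exists and $n_1\le k$. Call a tuple of singular psd matrices $(A_i;B_j)$ \emph{good} if all of them have rank $k-1$ and no kernel of an $A_i$ is orthogonal to a kernel of a $B_j$. The other tuples form a $\mathrm{GL}_k$-invariant set of dimension less than $(d+1)(N-1)$. The parametrization \eqref{eq:res} is constant on $\mathrm{GL}_k$-orbits, which have dimension $k^2$. So these other tuples give a set of dimension at most
\[
N^2-k^2+(d+1)(N-1)-1=(d+1)N-2.
\]
A general boundary point of $\{f=0\}$ avoids this set.

At such a point, change coordinates so that the nested shadow is $\sS^k_+$. The stress \eqref{eq:grad} then reads
\[
\sum_{i=1}^{n_1}A_i\otimes y_iy_i^T=\sum_{j=1}^{n_2}x_jx_j^T\otimes B_j,
\]
where the tuple is good, $y_i$ spans $\ker A_i$, and $x_j$ spans $\ker B_j$. We have $3\le n_1\le k$, so there is a nonzero vector $x_0$ orthogonal to $y_2,\dots,y_{n_1}$. Pairing with $y_1y_1^T\otimes x_0x_0^T$ gives
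\[
0=\sum_j(x_j^Ty_1)^2\,x_0^TB_jx_0 .
\]
Hence $B_1x_0=0$. So $x_1$ is a multiple of $x_0$ and is orthogonal to $y_2$, which contradicts goodness. The case $n_2\le k$ is symmetric.

\underline{Sufficiency:} By Lemma~\ref{lem:frame}, some sum of $k+1$ inner tensors lies in the interior of a cone generated by finitely many outer tensors. The same holds with inner and outer exchanged. Collect all the inner tensors $\alpha_i$ and outer tensors $\beta_j$ used in these two statements. Both statements survive small perturbations. The tensors of each kind span $\sT$ and are parametrized analytically by a connected manifold. So we may assume that any $d$ of the collected tensors are independent.

Consider the polytope
\[
\Big\{(\lambda,\mu)\ge0:\ \sum_i\lambda_i\alpha_i=\sum_j\mu_j\beta_j,\quad\sum_i\lambda_i+\sum_j\mu_j=1\Big\}.
\]
It is cut out of an orthant by $d+1$ equations. So a vertex has at most $d+1$ nonzero coordinates, and a point on an edge has at most $d+2$. By independence, each vertex has exactly $d+1$ nonzero coordinates and gives a circuit. The values of $n_1$ at adjacent vertices differ by at most one.

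By construction, some vertex has $n_1\le k+1$, and some vertex has $n_2\le k+1$, that is, $n_1\ge d-k$. The graph of a polytope is connected, so every $n_1$ with $k+1\le n_1\le d-k$ occurs. Proposition~\ref{prop:realize} gives the boundary polynomials, and Theorem~\ref{thm:main}(c) gives the count.
\end{proof}

\begin{example}
For $k=2$ we have $d=5$. Theorem~\ref{thm:main}(b) allows only the types $(1,1)$ and $(3,3)$. For $p,q\ge6$, Theorem~\ref{thm:max} then gives the count $\binom p3\binom q3+pq$ of \cite{KRR}.

For $k=3$ and $r=6$ we have $d=27$. Let $p,q\ge28$. Every choice of $28$ rows and columns, with at least four of each, supports exactly one component of the algebraic boundary of the matrices of psd rank at most three. All other components involve at most $27$ rows and columns.
\end{example}

\end{document}
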